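\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ee{\varepsilon}
\newcommand\dd{\ddagger}
\DeclareMathOperator\Psd{Psd}
\DeclareMathOperator\PO{PO}

\title{Iterated sequential closures of quadratic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A quadratic module is a convex cone in a real algebra that contains $1$ and is stable under multiplication by squares. Its closure, which governs the moment problem, can be approached by repeatedly adjoining those $f$ for which $f+\ee q$ lies in the cone for some fixed $q$ and all $\ee>0$. We consider how many repetitions are needed. Netzer showed that one is not always enough, and Cimpri\v{c}, Marshall and Netzer left open what happens beyond his example. Our main result is that, for every $n$, some finitely generated preordering in $n$ variables has the strong moment property and needs exactly $n$ steps. The difficulty lies in the underlying semialgebraic set: no other finite description of it reaches the nonnegative polynomials in fewer than $n-2$ steps. Without finite generation, every countable ordinal occurs, already in one variable. Under countable domination the process always ends at the closure; without it, the process may never start. We do not determine whether a finitely generated preordering can need infinitely many steps.
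\end{abstract}

\section{Introduction}\label{s:intro}

The moment problem asks which linear functionals on a polynomial ring are given by integration against a measure on a closed set $K$. By Haviland's theorem \cite{Hav}, they are the functionals that are nonnegative on the cone $\Psd(K)$ of polynomials nonnegative on $K$. That cone is hard to describe. When $K$ is defined by finitely many polynomial inequalities, one would rather test positivity on the preordering $T$ that they generate. This works precisely when $\Psd(K)$ is the closure of $T$, and $T$ is then said to have the \emph{strong moment property}.

The closure is defined by linear functionals, so membership in it comes with no evident algebraic certificate. The usual certificate is a polynomial $q$ such that
\begin{equation}\label{eq:cert}
f+\ee q\in T\quad\text{for all }\ee>0.
\end{equation}
For compact $K$, Schm\"udgen's theorem \cite{Sch91} gives this with $q=1$, and Kuhlmann and Marshall \cite{KM} obtained it on cylinders with compact base. But Netzer \cite{Net} found a preordering in two variables that has the strong moment property although some $f\in\Psd(K)$ has no such certificate. The natural response is to adjoin to $T$ all the $f$ that satisfy \eqref{eq:cert}, and to repeat. So we ask: how many repetitions does it take to reach the closure? Cimpri\v{c}, Marshall and Netzer \cite{CMN} studied this iteration for general convex cones, and noted that for quadratic modules and preorderings almost nothing was known beyond Netzer's example. In particular, it was open whether two steps always suffice.

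Proposition~\ref{p:CD} and Theorem~\ref{t:klee} draw on the work of McCarthy, Mikkola and Thomas \cite{MMT} on incomplete preferences. They compare algebraically closed cones with closed ones. The two notions agree when countably many elements dominate all the others. They can come apart by a device of Klee \cite{Klee53}: perturb a fixed vector by ever smaller amounts, in directions that escape every finite-dimensional subspace. Now \eqref{eq:cert} says that $f$ is in the algebraic closure of $T$, and polynomial rings in finitely many variables are countably dominated. So Klee's device cannot stop our iteration from reaching the closure. Our point is that similar perturbations can delay the iteration, that the delays can be nested, and that finitely many polynomial inequalities can force the nesting.

Our main result, Theorem~\ref{t:fg}, shows that every finite number of steps occurs for a finitely generated preordering with the strong moment property. Theorem~\ref{t:intrinsic} shows that this cannot be blamed on a poor choice of inequalities. Theorem~\ref{t:ord} determines all the possible numbers of steps when infinitely many inequalities are allowed, and Theorem~\ref{t:klee} shows what happens without countable domination.

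Section~\ref{s:main} states these results and relates them to earlier work. Section~\ref{s:CD} explains the role of countable domination. Section~\ref{s:proofs} gives the constructions and proves the theorems, using auxiliary results whose proofs are in appendix~\ref{s:aux}.

\section{Main results}\label{s:main}

Let $A$ be a commutative unital $\RR$-algebra. A \emph{quadratic module} is a subset $M\subset A$ with $1\in M$, $M+M\subset M$, and $a^2M\subset M$ for all $a\in A$. It is a \emph{preordering} if also $MM\subset M$. We write $\PO(G)$ for the smallest preordering containing $G$. It consists of the finite sums of terms $a^2g_1\cdots g_m$ with $a\in A$, $m\geq0$ and $g_i\in G$.

The \emph{closure} $\overline M$ consists of those $f\in A$ such that $L(f)\geq0$ for every linear functional $L$ that is nonnegative on $M$. The \emph{sequential closure} is
\[
M^\dd=\{f\in A:\text{there is }q\in A\text{ such that }f+\ee q\in M\text{ for all }\ee>0\}.
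\]
It is a quadratic module, and $M\subset M^\dd\subset\overline M$. Define $D_0(M)=M$ and $D_{\beta+1}(M)=D_\beta(M)^\dd$, and take unions at limit ordinals. The \emph{length} $\ell(M)$ is the least ordinal $\beta$ with $D_{\beta+1}(M)=D_\beta(M)$.

For a preordering $T\subset\RR[x_1,\dots,x_n]$, let $K(T)$ be the set of points of $\RR^n$ at which all its elements are nonnegative. Evaluating at such points shows that $\overline T\subset\Psd(K(T))$. We are interested in the following conditions, where $k\geq0$ is an integer.
\begin{description}
\item[S$_k$] $D_k(T)=\Psd(K(T))$.
\item[SMP] $\overline T=\Psd(K(T))$.
\end{description}
Thus S$_0$ says that $T$ is saturated, S$_1$ is the property $(\dd)$ of \cite{KM}, and SMP is the strong moment property.

\begin{thm}\label{t:fg}
For finitely generated preorderings in polynomial rings,
\[
\mathrm S_0\implies \mathrm S_1\implies \mathrm S_2\implies\cdots\implies\mathrm{SMP},
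\]
but none of the implications is reversible. More precisely, for every $n\geq1$ there is a finitely generated preordering $T_n\subset\RR[x_1,\dots,x_n]$ that satisfies $\mathrm S_n$ but not $\mathrm S_{n-1}$. In particular, $\ell(T_n)=n$.
\end{thm}

The example is explicit. Its generators have degree at most three, and the set $K_n=K(T_n)$ is a finite union of full-dimensional boxes, each unbounded in at most one direction.

Properties of a preordering often depend on its generators, and not just on the set they define. One might therefore hope to shorten the iteration by adding redundant inequalities. This can save at most two steps.

\begin{thm}\label{t:intrinsic}
Let $n\geq3$. No finitely generated preordering $T$ with $K(T)=K_n$ satisfies $\mathrm S_{n-3}$.
\end{thm}

If we drop finite generation, we can say exactly which lengths occur.

\begin{thm}\label{t:ord}
Every quadratic module in a countably generated algebra has countable length. Conversely, every countable ordinal is the length of a preordering in $\RR[t]$ that satisfies $\mathrm{SMP}$.
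\end{thm}

In all these cases the iteration ends at the closure, for a reason given in section~\ref{s:CD}. In general it need not.

\begin{thm}\label{t:klee}
Every polynomial ring in uncountably many variables contains a preordering $T$ with $T^\dd=T\neq\overline T$.
\end{thm}

Our results leave two questions unanswered: whether a finitely generated preordering in $n$ variables can have length greater than $n$, and whether it can have infinite length.

\subsection{Related literature}\label{s:lit}

For general convex sets, it is classical that the algebraic closure may have to be iterated through any countable ordinal. This is due to Nikod\'ym; see Klee \cite{Klee56}. Convex cones of each finite length are constructed in \cite[\S5]{CMN}. These examples do not answer our question, because a quadratic module contains all multiples of its elements by squares, and those might supply shortcuts.

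The closest earlier result is that of Netzer \cite{Net}, who showed that SMP does not imply S$_1$, thereby solving a problem of Kuhlmann, Marshall and Schwartz \cite{KM,KMS}. In our terms, his example shows that the length can exceed one. We take from him the observation that an unbounded part of $K(T)$ can impose degree bounds on a compact fibre, where they conflict with a cubic generator. What is new in Theorem~\ref{t:fg} is a construction in which this obstruction renews itself after each closure, together with a matching upper bound.

Some of our other tools are also familiar. The compactness arguments in Propositions~\ref{p:restrict} and~\ref{p:gen} are of the kind used by Powers and Scheiderer \cite{PS}. Lemma~\ref{l:glue} is a variant of the approximation arguments used for cylinders in \cite{KM,KMS}. The last step in the proof of Theorem~\ref{t:intrinsic} is Scheiderer's argument \cite{Sche} that saturation fails in dimension at least three.

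\section{Countable domination}\label{s:CD}

Consider the following condition on a quadratic module $M\subset A$.
\begin{description}
\item[CD] There is a countable set $Q\subset M$ such that, for every $f\in A$, some $q\in Q$ satisfies $q-f\in M$.
\end{description}
This is the axiom of countable domination from \cite{MMT}, translated to our setting. It holds whenever $A$ is countably generated. Indeed, let $e_1,e_2,\ldots$ span $A$. Since $1+e^2\pm e$ is a sum of squares for every $e$, we can take $Q$ to consist of the elements $k\sum_{i\leq k}(1+e_i^2)$ with $k\geq1$.

\begin{prop}\label{p:CD}
If $M$ satisfies $\mathrm{CD}$, then $D_{\ell(M)}(M)=\overline M$.
\end{prop}

\begin{proof}
Put $C=D_{\ell(M)}(M)$. The equality $C^\dd=C$ implies that the convex cone $C$ is algebraically closed: it contains $v$ whenever it contains a half-open segment $(v,w]$. Moreover $Q$ is cofinal in $C$, in the sense that $Q\subset C$ and each $f\in C$ has $q-f\in C$ for some $q\in Q$. By \cite[Theorem 2.4, with Propositions 4.1 and 4.5]{MMT}, an algebraically closed convex cone with a countable cofinal subset is an intersection of half-spaces $\{L\geq0\}$. Hence $\overline M\subset C$. The reverse inclusion always holds.
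\end{proof}

The length therefore measures the cost of passing from one dominating element to countably many. In the Archimedean case the single perturbation $q=1$ serves for every $f$. Under CD, each certificate \eqref{eq:cert} can use an element of $Q$, but a convergent sequence of certified polynomials may need ever larger elements of $Q$. Its limit is then certified only at the next step.

In Theorem~\ref{t:ord} we write such sequences directly into the generators. In Theorem~\ref{t:fg} the geometry produces them. For instance, $x_1+\delta$ lies in $T_2^\dd$ for every $\delta>0$, but the degree of the required perturbation is unbounded as $\delta\to0$.

\section{Proofs of main results}\label{s:proofs}

\subsection{Preliminaries}

We use two published results.

\begin{thm}[Schm\"udgen \cite{Sch91}]\label{t:schm}
If $T$ is a finitely generated preordering in a polynomial ring and $K(T)$ is compact, then $T$ contains every polynomial that is strictly positive on $K(T)$.
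\end{thm}

\begin{thm}[Kuhlmann and Marshall {\cite[Theorem 2.2]{KM}}]\label{t:KM}
Let $K\subset\RR$ be a nonempty finite union of closed intervals. Then $\Psd(K)$ is the preordering generated by $t-\min K$ and $\max K-t$, whenever these exist, and by $(t-a)(t-b)$ for each bounded component $(a,b)$ of $\RR\setminus K$.
\end{thm}

We also need two elementary lemmas.

\begin{lemma}\label{l:basic}
Let $M$ and $N$ be quadratic modules in $A$.
\begin{enumerate}
\item[(i)] $f\in M^\dd$ if and only if $f$ is the limit of a sequence of elements of $M$ lying in one finite-dimensional subspace of $A$.
\item[(ii)] $D_k(M\cap N)=D_k(M)\cap D_k(N)$ for every integer $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:deg}
Suppose that polynomials $p,P$ satisfy $0\leq p\leq P$ on a set defined by $x_j\geq a$ and the requirement that the other coordinates lie in a given nonempty open set. Then $\deg_{x_j}p\leq\deg_{x_j}P$.
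\end{lemma}

\subsection{Theorems~\ref{t:fg} and~\ref{t:intrinsic}}

Both theorems concern the following example.

\begin{example}\label{ex:boxes}
Put $I=[0,1]$, $J=[2,3]$, $H=[10,\infty)$, and $Y=I\cup J\cup H$. Let $T_n$ be generated by
\begin{align}
&x_1^3,\qquad x_i\ \ (2\leq i\leq n),\qquad 6-x_n,\label{g1}\\
&(x_i-1)(x_i-2),\qquad (x_i-3)(x_i-10)&&(1\leq i\leq n),\label{g2}\\
&6-x_j(2-x_{j+1})&&(1\leq j<n),\label{g3}\\
&5-(x_j-4)(x_k-1)&&(j\geq1,\ j+2\leq k\leq n),\label{g4}
\end{align}
and, if $n\geq2$, by $x_1x_2$.

The generators \eqref{g1} and \eqref{g2} say that $x\in Y^n$ and $x_n\notin H$. On $Y^n$, the generator \eqref{g3} is negative exactly when $x_j\in H$ and $x_{j+1}\in I$. The generator \eqref{g4} is negative exactly when $x_j\in H$ and $x_k\notin I$. The generator $x_1x_2$ is nonnegative. Distinguishing the cases $x_m\in I$ and $x_m\in J$, we find that the sets $K_m=K(T_m)$ satisfy $K_1=I\cup J$ and
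\begin{equation}\label{eq:rec}
K_m=(K_{m-1}\times I)\ \cup\ \big((I\cup J)^{m-2}\times Y\times J\big)\qquad(m\geq2).
\end{equation}
In particular, $K_m$ contains $I^m$, and also
\begin{equation}\label{eq:arms}
I^{j-1}\times H\times J\times I^{m-j-1}\qquad\text{for every }j<m.
\end{equation}
\end{example}

Thus $x_m$ is the only bounded coordinate on $K_m$. Once $x_m$ is confined to $I$, the coordinate $x_{m-1}$ becomes bounded too, and so on. The proof shows that each of these stages costs exactly one closure.

The lower bound rests on the fact that fixing the last variable undoes one closure.

\begin{prop}\label{p:restrict}
Let $m\geq2$, and let $T\subset\Psd(K_m)$ be a finitely generated preordering of $\RR[x_1,\dots,x_m]$. Let $r$ be the substitution $x_m=c$, where $c\in I$. Then $r(T)$ is a finitely generated preordering contained in $\Psd(K_{m-1})$, and
\[
r(D_{k+1}(T))\subset D_k(r(T))\qquad\text{for every integer }k\geq0.
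\]
\end{prop}

The upper bound rests on the fact that, at the price of one closure, we may use coefficients that are merely continuous in the bounded variables.

\begin{lemma}\label{l:glue}
Let $b$ and $y$ be finite tuples of variables, and let $T\subset\RR[b,y]$ be a preordering. Suppose that $T$ contains finitely many polynomials in $b$ whose common nonnegativity set $B$ is nonempty and compact. Let $f\in\RR[b,y]$. Suppose there is $d$ such that, for every $\delta>0$, there are finitely many $a_i\in C(B)[y]$ and $g_i\in T$, all of degree at most $d$ in $y$, for which every coefficient of
\[
f-\textstyle\sum_i a_i^2g_i\in C(B)[y]
\]
has absolute value at most $\delta$ on $B$. Then $f\in T^\dd$.
\end{lemma}

Here $C(B)$ is the ring of continuous real functions on $B$.

\begin{proof}[\bf Proof of Theorem~\ref{t:fg}]
The implications hold because $D_k(T)\subset D_{k+1}(T)\subset\overline T\subset\Psd(K(T))$.

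We first show that $T_n$ violates S$_{n-1}$. The polynomial $x_1$ is nonnegative on $K_n$. Suppose that $x_1\in D_{n-1}(T_n)$. Substitute $x_n=0,\dots,x_2=0$ in turn, applying Proposition~\ref{p:restrict} each time. Then $x_1$ lies in the preordering of $\RR[x_1]$ generated by the images of the generators. Apart from $x_1^3$ and nonnegative constants, these images are among
\[
(x_1-1)(x_1-2),\quad (x_1-3)(x_1-10),\quad 6-x_1,\quad 6-2x_1,\quad 1+x_1,
\]
which are all positive at $0$. Hence $x_1=p+x_1^3p'$, where $p,p'$ are polynomials and $p\geq0$ on a neighbourhood of $0$. But $p=x_1-x_1^3p'$ changes sign at $0$, a contradiction.

We now show that $T_n$ satisfies S$_n$. For $1\leq m\leq n$, let $P_m$ be the preordering of $\RR[x_1,\dots,x_n]$ generated by $T_n$, by $6-x_m$, and by $1-x_i$ for all $i>m$. Since $P_n=T_n$, it is enough to prove
\begin{equation}\label{eq:claim}
\Psd(K_m\times I^{n-m})\subset D_m(P_m)
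\end{equation}
by induction on $m$. The preordering $P_1$ contains finitely many polynomials that define the compact set $K_1\times I^{n-1}$. So the case $m=1$ follows from Theorem~\ref{t:schm}.

Let $m\geq2$. By \eqref{eq:rec},
\[
K_m\times I^{n-m}=(K_{m-1}\times I^{n-m+1})\cup E_m,\qquad E_m=(I\cup J)^{m-2}\times Y\times J\times I^{n-m}.
\]
Let $Q_m$ be the preordering generated by $P_m$, by $x_m-2$ and $x_{m-1}$, and by $9-x_j$ for all $j\leq m-2$. We make two claims.

\smallskip
\emph{Claim 1: $\Psd(E_m)\subset Q_m^\dd$.} Let $y=x_{m-1}$, and let $b$ consist of the other variables. Then $Q_m$ contains finitely many polynomials in $b$ that define the compact set $B=(I\cup J)^{m-2}\times J\times I^{n-m}$. It also contains $y$, $(y-1)(y-2)$ and $(y-3)(y-10)$. By Theorem~\ref{t:KM}, it therefore contains every polynomial in $y$ that is nonnegative on $Y$.

Let $f\in\Psd(E_m)$. For each point $b_i\in B$, the polynomial $g_i=f(b_i,y)$ lies in $Q_m$ and has degree at most $\deg_yf$. Take a sufficiently fine finite continuous partition of unity $(\chi_i)$ on $B$, with $b_i$ in the support of $\chi_i$. Then the coefficients of $f-\sum_i\chi_ig_i$ are as small as we like on $B$. Lemma~\ref{l:glue}, with $a_i=\sqrt{\chi_i}$, gives $f\in Q_m^\dd$.

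\smallskip
\emph{Claim 2: $P_{m-1}\cap Q_m\subset P_m^\dd$.} This time let $b=(x_m,\dots,x_n)$ and $y=(x_1,\dots,x_{m-1})$. The preordering $P_m$ contains finitely many polynomials in $b$ that define the disjoint union $B=B_I\cup B_J$, where $B_I=I\times I^{n-m}$ and $B_J=J\times I^{n-m}$.

Over $B_I$, each generator of $P_{m-1}$ is a combination of elements of $P_m$ with coefficients that are nonnegative continuous functions of $b$. Only two generators need checking. The first, $1-x_m$, is itself such a function. For the second we use \eqref{g3}:
\[
6-x_{m-1}=\frac{6-x_{m-1}(2-x_m)}{2-x_m}+\frac{6(1-x_m)}{2-x_m}.
\]
Over $B_J$, the same is true of each generator of $Q_m$. Indeed, $x_m-2$ is nonnegative there. For $j\leq m-2$ we use \eqref{g4}:
\[
9-x_j=\frac{5-(x_j-4)(x_m-1)}{x_m-1}+\frac{5(x_m-2)}{x_m-1}.
\]
Finally, $x_{m-1}\in P_m$ if $m\geq3$, while for $m=2$ we have $x_1=(x_1x_2)/x_2$.

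Now let $f\in P_{m-1}\cap Q_m$. Since $P_m$ is closed under products, $f$ can be written over $B_I$ as a finite sum $\sum a_i^2g_i$, with $a_i\in C(B_I)[y]$ and $g_i\in P_m$. The same holds over $B_J$. Extend the coefficients of each $a_i$ by zero to the other part of $B$, and add the two expressions. This gives an exact representation of $f$ over $B$, so $f\in P_m^\dd$ by Lemma~\ref{l:glue}.

\smallskip
To complete the induction, let $f\geq0$ on $K_m\times I^{n-m}$. The induction hypothesis gives $f\in D_{m-1}(P_{m-1})$. Claim~1 gives $f\in D_{m-1}(Q_m)$, because $m-1\geq1$. By Lemma~\ref{l:basic}(ii) and Claim~2,
\[
f\in D_{m-1}(P_{m-1}\cap Q_m)\subset D_{m-1}(P_m^\dd)=D_m(P_m).
\]
This proves \eqref{eq:claim}. Hence $D_{n-1}(T_n)\neq D_n(T_n)=\Psd(K_n)=D_{n+1}(T_n)$, and so $\ell(T_n)=n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:intrinsic}]
Take finitely many nonzero generators of $T$. They are nonnegative on $I^n$, so there is a point $c\in I^n$ at which they are all positive. Let
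\[
\mu(u,v,w)=u^4v^2+u^2v^4+w^6-3u^2v^2w^2
\]
be Motzkin's form, which is nonnegative on $\RR^3$ but is not a sum of squares of polynomials. Put $f=\mu(x_1-c_1,x_2-c_2,x_3-c_3)$, so that $f\in\Psd(K_n)$.

Suppose that $f\in D_{n-3}(T)$. Substitute $x_n=c_n,\dots,x_4=c_4$ in turn, applying Proposition~\ref{p:restrict} each time. We obtain $f=\sum_ih_ia_i^2$ in $\RR[x_1,x_2,x_3]$, with every $h_i$ positive at $(c_1,c_2,c_3)$. Expand about that point. The homogeneous terms of lowest degree on the right are positive multiples of squares, so they cannot cancel. They therefore express $\mu$ as a sum of squares, a contradiction.
\end{proof}

\subsection{Theorems~\ref{t:ord} and~\ref{t:klee}}

Here we choose the generators freely, and need to know that sums, products and squares supply no shortcuts. For a set $G$ of polynomials, let $G^\flat$ consist of the limits of sequences $c_kg_k$, with $c_k\geq0$ and $g_k\in G$, that lie in one finite-dimensional subspace.

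\begin{prop}\label{p:gen}
Let $G$ be a set of polynomials, in any set of variables, that are nonnegative wherever all the variables are nonnegative. Then $\PO(G)^\dd=\PO(G^\flat)$.
\end{prop}

The set $G^\flat$ again satisfies the hypothesis. So if we put $G_0=G$ and $G_{\beta+1}=G_\beta^\flat$, and take unions at limit ordinals, then
\begin{equation}\label{eq:Gbeta}
D_\beta(\PO(G))=\PO(G_\beta)\qquad\text{for every ordinal }\beta.
\end{equation}

The proof of Theorem~\ref{t:ord} uses the following example, which nests Klee's perturbations along a forest.

\begin{example}\label{ex:tree}
Let $\alpha$ be a countable ordinal. Our nodes are finite sequences of positive integers. Each node $v$ has a rank $\rho(v)$, which is zero or a successor ordinal.

If $\alpha$ is not a limit, there is one root, $(1)$, of rank $\alpha$. If $\alpha$ is a limit, there are roots $(1),(2),\ldots$, whose ranks increase strictly to $\alpha$. A node of rank $0$ has no children. A node $v$ of rank $\delta+1$ has children $vk$ for all $k\geq1$. If $\delta$ is not a limit, they all have rank $\delta$; otherwise their ranks increase strictly to $\delta$. Thus, for a node $v$ with children and any ordinal $\beta$,
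\begin{equation}\label{eq:rank}
\rho(v)\leq\beta+1\iff\text{infinitely many children of $v$ have rank at most }\beta.
\end{equation}

For $v=(k_1,k_2,k_3,\ldots)$, put $d(v)=2^{k_1}3^{k_2}5^{k_3}\cdots$. This function is injective, is at least $2$, and increases from parent to child. Define polynomials in $t$ by
\[
f_{(j)}=(t+2j)(t+2j+1),\qquad f_{vk}=f_v+\tfrac1k\,t^{2d(v)}.
\]
Then $\deg f_{vk}=2d(v)\geq4$. Let $K$ be obtained from $\RR$ by removing the interval $(-2j-1,-2j)$ for each root $(j)$. Every $f_v$ is nonnegative on $K$, and $[0,\infty)\subset K$. Finally, let $G=\{f_v:\rho(v)=0\}$ and $T=\PO(G)$.
\end{example}

\begin{proof}[\bf Proof of Theorem~\ref{t:ord}]
Let $M$ be a quadratic module in a countably generated algebra $A$. Write $A$ as an increasing union of finite-dimensional subspaces $V_k$. For fixed $k$, the closures of the sets $D_\beta(M)\cap V_k$ form an increasing chain of closed subsets of a second-countable space. The chain is therefore constant on the countable ordinals from some point on. By Lemma~\ref{l:basic}(i), $D_{\beta+1}(M)$ is the union over $k$ of these closures. So it too is constant from some countable ordinal on, and $\ell(M)$ is countable.

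For the converse, take Example~\ref{ex:tree}, and put $F_\beta=\{f_v:\rho(v)\leq\beta\}$. We claim that
\begin{equation}\label{eq:sandwich}
F_\beta\subset G_\beta\subset[0,\infty)\cdot(F_\beta\cup\{1\}).
\end{equation}
This is clear for $\beta=0$. It passes to limit ordinals because no rank is a limit. Suppose it holds for $\beta$. Since $f_{vk}\to f_v$ in a finite-dimensional subspace, \eqref{eq:rank} gives $F_{\beta+1}\subset G_{\beta+1}$.

For the other inclusion, it suffices to consider a nonzero limit $g$ of a sequence $c_kf_{v_k}$ of bounded degree, with $\rho(v_k)\leq\beta$. Since $d$ is injective, the $v_k$ are roots or children of finitely many nodes. Passing to a subsequence, we are in one of three cases.
\begin{itemize}
\item The $v_k$ are all equal. Then $g\in[0,\infty)\cdot F_\beta$.
\item They are distinct children of one node $v$. Then $f_{v_k}\to f_v\neq0$, so $g$ is a positive multiple of $f_v$. By \eqref{eq:rank}, $\rho(v)\leq\beta+1$.
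\item They are distinct roots. Since $f_{(j)}/(2j)^2\to1$, the limit $g$ is a positive constant.
\end{itemize}
This proves \eqref{eq:sandwich}. Together with \eqref{eq:Gbeta}, it gives $D_\beta(T)=\PO(F_\beta)$.

Any $f\in\Psd(K)$ has constant sign near each of $\pm\infty$, so it takes negative values on only finitely many of the removed intervals. By Theorem~\ref{t:KM}, it lies in the preordering generated by the root polynomials. Hence $D_\alpha(T)=\Psd(K)$. Since $K\subset K(T)$, we have
\[
\Psd(K)=D_\alpha(T)\subset\overline T\subset\Psd(K(T))\subset\Psd(K).
\]
So $T$ satisfies SMP, and $\ell(T)\leq\alpha$.

Finally, let $\beta<\alpha$, and choose a root $(j)$ of rank greater than $\beta$. Suppose that $f_{(j)}\in\PO(F_\beta)$. By Lemma~\ref{l:deg}, every term in its representation has degree at most $2$. The only generators involved are therefore other root polynomials. These are nonnegative on $(-2j-1,-2j)$, where $f_{(j)}$ is negative, a contradiction. Thus $D_\beta(T)\neq D_\alpha(T)$, and $\ell(T)=\alpha$.
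\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:klee}]
We adapt the cone of \cite[Example 4.3]{MMT}. Call the variables $t$ and $x_\gamma$, where $\gamma$ ranges over an uncountable set $\Gamma$. Let $T=\PO(G)$, where
\[
G=\Big\{t+|F|^{-2}\sum_{\gamma\in F}x_\gamma^2\ :\ F\subset\Gamma\text{ is finite and nonempty}\Big\}.
\]
Each finite-dimensional subspace contains only finitely many elements of $G$. So $G^\flat=[0,\infty)\cdot G$, and $T^\dd=T$ by Proposition~\ref{p:gen}.

By Lemma~\ref{l:deg}, no nonzero term in a representation of $t$ as an element of $T$ could involve any $x_\gamma$. As $t$ is not a sum of squares, $t\notin T$. On the other hand, let $L$ be a linear functional that is nonnegative on $T$. Since $\Gamma$ is uncountable, there is an integer $k$ such that $L(x_\gamma^2)\leq k$ for infinitely many $\gamma$. Choosing $F$ among these gives $L(t)\geq-k/|F|$, with $|F|$ arbitrarily large. Hence $L(t)\geq0$, and $t\in\overline T$.
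\end{proof}

\appendix
\section{Proofs of auxiliary results}\label{s:aux}

\begin{proof}[\bf Proof of Lemma~\ref{l:basic}]
For (i), if $f+\ee q\in M$ for all $\ee>0$, use the sequence $f+q/k$. Conversely, suppose that $f_k\in M$ and $f_k\to f$ in a subspace with basis $e_1,\dots,e_s$. Put $q=\sum_i(1+e_i^2)$. The element $\ee(1+e_i^2)+ce_i$ is a sum of squares whenever $|c|\leq\ee$. So, given $\ee>0$, the element $\ee q+f-f_k$ is a sum of squares for large $k$. Hence $f+\ee q\in M$.

For (ii), it suffices by induction to treat $k=1$, where one inclusion is clear. Suppose that $f+\ee q_1\in M$ and $f+\ee q_2\in N$ for all $\ee>0$. Put $q=2+q_1^2+q_2^2$. Both $q-q_1$ and $q-q_2$ are sums of squares, so $f+\ee q\in M\cap N$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{l:deg}]
We may assume $p\neq0$. Fix the other coordinates at a point of the open set where the leading coefficient of $p$ with respect to $x_j$ is nonzero, and let $x_j\to\infty$.
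\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:restrict}]
The map $r$ is a surjective homomorphism, so $r(T)$ is the preordering generated by the images of the generators. It lies in $\Psd(K_{m-1})$ by \eqref{eq:rec}. Since $r$ is linear, $r(M^\dd)\subset r(M)^\dd$ for every quadratic module $M$. By induction on $k$, it therefore suffices to show that $r(T^\dd)\subset r(T)$.

Let $h_1,\dots,h_s$ be the products of distinct nonzero generators of $T$, including the empty product. If $f\in T^\dd$, there are a polynomial $q$ and sums of squares $\sigma_{i,l}$ such that
\[
f+q/l=\textstyle\sum_i\sigma_{i,l}h_i\qquad(l=1,2,\ldots).
\]
On $K_m$, each summand lies between $0$ and $f+q/l$. Apply Lemma~\ref{l:deg} to the sets \eqref{eq:arms}. For every $j<m$, it shows that $\deg_{x_j}\sigma_{i,l}$ is bounded independently of $l$. So the polynomials $r(\sigma_{i,l})$ have bounded degree. They are thus sums of squares of elements of one finite-dimensional space $W$. By diagonalizing a Gram matrix, we may use $\dim W$ squares for each. Hence
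\[
r(f)+r(q)/l=\textstyle\sum_{i}\sum_{p=1}^{\dim W}a_{i,p,l}^2\,r(h_i),\qquad a_{i,p,l}\in W,
\]
where we omit those $i$ with $r(h_i)=0$.

Each remaining $r(h_i)$ is nonzero and is nonnegative on $I^{m-1}$. So $a\mapsto\int_{I^{m-1}}a^2r(h_i)$ is a positive definite quadratic form on $W$. Integrating the last identity shows that the $a_{i,p,l}$ are bounded in $W$. Passing to a subsequence along which they all converge, we obtain $r(f)\in r(T)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{l:glue}]
Let $N=\max(3d,\deg_yf)$, and let $q=\sum_w(1+w^2)$, where $w$ ranges over the monomials in $y$ of degree at most $N$. Fix $\delta>0$ and take the corresponding $a_i$ and $g_i$. By the Weierstrass approximation theorem, we can replace the coefficients of the $a_i$ by polynomials in $b$ in such a way that
\[
f=\textstyle\sum_ia_i^2g_i+\sum_we_w(b)\,w,\qquad |e_w|<2\delta\text{ on }B,
\]
where now $a_i\in\RR[b,y]$ and $e_w\in\RR[b]$. By Theorem~\ref{t:schm}, $2\delta\pm e_w\in T$. Hence
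\[
e_ww+\delta(1+w^2)=\tfrac14(2\delta+e_w)(1+w)^2+\tfrac14(2\delta-e_w)(1-w)^2\in T.
\]
Summing over $w$ gives $f+\delta q\in T$. Since $q$ does not depend on $\delta$, we have $f\in T^\dd$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:gen}]
Each element of $\PO(G^\flat)$ is the limit of a sequence in $\PO(G)$ that lies in a finite-dimensional subspace. So it belongs to $\PO(G)^\dd$ by Lemma~\ref{l:basic}(i).

Conversely, suppose that $f+q/k\in\PO(G)$ for all $k\geq1$. Let $x_1,\dots,x_s$ be the variables that occur in $f$ or $q$, and let $d$ bound the degrees of $f$ and $q$. Let $V$ be the space of polynomials in these variables of degree at most $d$ in each. Write $f+q/k$ as a sum of nonzero terms $a^2g_1\cdots g_m$ with $g_i\in G$. We may assume that the $g_i$ are nonconstant, since a positive constant can be absorbed into $a^2$.

Wherever all the variables are nonnegative, each term lies between $0$ and $f+q/k$. Lemma~\ref{l:deg}, applied to each variable that occurs, shows that each term lies in $V$. Hence so does each of its factors, and $m\leq sd$. By Carath\'eodory's theorem for cones, we may assume that there are at most $\dim V$ terms.

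Give $V$ the norm $\|p\|=\int_{[0,1]^s}|p|$. The terms are nonnegative on $[0,1]^s$, so their norms are bounded independently of $k$. Rescale by positive numbers to write each term as $c\,\hat a^2\hat g_1\cdots\hat g_m$, where $c>0$ and $\hat a,\hat g_1,\dots,\hat g_m$ have norm $1$. Pass to a subsequence along which the number of terms is constant, the number of factors in each term is constant, and all the normalized factors converge. The limits of the $\hat g_i$ lie in $G^\flat$. All the limiting factors are nonzero, so their products are nonzero, and therefore the coefficients $c$ are bounded. Along a further subsequence they converge as well. In the limit we obtain $f\in\PO(G^\flat)$.
\end{proof}

\end{document}
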